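\documentclass[11pt, letterpaper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\Hc}{\mathcal{H}}
\newcommand*{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\capa}{cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{constr}[equation]{Construction}

\begin{document}

\title{Capacity and traces on the visible boundary of arbitrary domains in doubling metric measure spaces supporting a $p$-Poincar\'e inequality}
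\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much of the boundary of an arbitrary domain can be reached from well-behaved subsets, with Sobolev extension sets in the role usually played by John domains. The setting is a complete doubling metric measure space supporting a $p$-Poincar\'e inequality, $1<p<\infty$. We show that for each $\eps>0$ the complement of every compact set $K$ contains an extension set, with constants independent of $K$, that touches $K$ in a set carrying at least the fraction $1-\eps$ of its $p$-capacity. We also show that a Sobolev function on an arbitrary open set has zero boundary values exactly when its traces from a countable family of extension subdomains vanish on the boundary. Neither thickness of the boundary nor a Poincar\'e inequality on the domain is assumed. This answers a question of Eriksson-Bique, Gibara, Korte and Shanmugalingam.
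\end{abstract}

\section{Introduction}\label{Sec:1}

Boundary values of Sobolev functions are well understood on domains that are quantitatively well connected. On a uniform domain they are obtained by extension~\cite{BS}, and on a John domain that supports a Poincar\'e inequality by averaging along twisted cones~\cite{Mal}. For other domains, a fruitful strategy has been to look for a good subdomain that shares a large part of its boundary with the given domain. When the subdomain is a John domain, the shared part is called the \emph{visible boundary}. Koskela and Lehrb\"ack~\cite{KL} derived weighted Hardy inequalities from lower bounds for its Hausdorff content. Such bounds were then proved for simply connected planar domains in~\cite{KNN}, for Euclidean domains with thick complement in~\cite{Az}, and in Ahlfors regular metric spaces in~\cite{GK}. Eriksson-Bique, Gibara, Korte and Shanmugalingam treated doubling spaces. They obtained the sharp exponent in~\cite{EGKS2}, and a Frostman measure together with a Besov trace theorem in~\cite{EGKS1}.

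All of these lower bounds require the complement of the domain to be thick at every location and scale, and the trace theorem of~\cite{EGKS1} also requires a Poincar\'e inequality on the domain itself. Without thickness the theory breaks down for a simple reason: a countable set, which Sobolev functions do not notice, can block all John curves to the rest of the boundary (Example~\ref{ex:dust}). The paper~\cite{EGKS1} closes by asking for a notion of visibility that disregards such obstacles and still gives a trace theorem. The purpose of the present paper is to supply such a notion, and to show that with it one needs no hypothesis on the domain at all. The visible boundary then has the same capacity as the whole complement, and it determines the boundary values of every Sobolev function. To our knowledge this is new even in $\R^n$ with $p=2$.

Throughout, $(X,d,\mu)$ is a complete geodesic space with a doubling measure supporting a $p$-Poincar\'e inequality, $1<p<\infty$. The \emph{data} are $p$ and the doubling and Poincar\'e constants. For an open set $\Om\subsetneq X$ we write $d_\Om(x):=\dist(x,X\setminus\Om)$. Other standard notation is recalled in Section~\ref{Sec:2}.

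\begin{definition}\label{def:ext}
An open set $D\subset X$ is an \emph{$A$-extension set at scale $\rho$} if the following hold for all balls $B=B(x,r)$ with $x\in\overline D$ and $0<r\le\rho$:
\begin{enumerate}
\item[(E1)] $\mu(B)\le A\,\mu(B\cap D)$;
\item[(E2)] $\displaystyle\fint_{B\cap D}|u-u_{B\cap D}|\,d\mu\le A\,r\left(\frac1{\mu(B)}\int_{AB\cap D}g_u^p\,d\mu\right)^{1/p}$ for all $u\in N^{1,p}(D)$;
\item[(E3)] there is a linear extension operator $\mathcal E:N^{1,p}(D)\to N^{1,p}(X)$ of norm at most $A$, when both spaces are normed by $\rho^{-1}\|u\|_{L^p}+\|g_u\|_{L^p}$.
\end{enumerate}
An \emph{$A$-extension domain} is a bounded domain $D$ that is an $A$-extension set at scale $\diam D$. The \emph{$p$-visible boundary} of $\Om$ is the union of the sets $\partial D\cap\partial\Om$ over all extension domains $D\subset\Om$.
\end{definition}

Removing a relatively closed set of capacity zero from $D$ changes neither $\overline D$ nor $N^{1,p}(D)$. Such sets are therefore no obstacle to $p$-visibility.

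\subsection{Size of the visible boundary}

Our first main theorem says that a Dirichlet condition on an arbitrary closed set is enforced, up to an arbitrarily small relative error in energy, by the part of that set touched by a single extension set.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is $A\ge1$, depending only on $\eps$ and the data, with the following property. Let $\Om\subsetneq X$ be open and let $R>0$. Then there are an $A$-extension set $D\subset\Om$ at scale $R/A$ and a function $\phi:X\to[0,1]$, with $\phi=1$ on $\{d_\Om\ge R\}$ and $\phi=0$ outside $D$, such that
\begin{equation}\label{eq:main}
\phi f\in N^{1,p}_\loc(X)\qquad\text{and}\qquad\int_Xg_{\phi f}^p\,d\mu\le(1+\eps)\int_Xg_f^p\,d\mu
\end{equation}
whenever $f\in N^{1,p}_\loc(X)$, $g_f\in L^p(X)$, and $f=0$ quasieverywhere on $\partial D\cap\partial\Om$.

Consequently, if $K=X\setminus\Om$ is compact and $\Sigma$ is an open set containing $\{d_\Om<R\}$, then
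\begin{equation}\label{eq:cap}
\capa_p(K,\Sigma)\le\capa_p(X\setminus D,\Sigma)\le(1+\eps)\,\capa_p(\partial D\cap K,\Sigma).
\end{equation}
\end{theorem}

The set $D$ need not be connected. The point of the theorem is that $A$ does not depend on $\Om$, although the complement of $\Om$ may be thick at some scales, thin at others, and accessible only through fine dust. The theorem is proved in Section~\ref{Sec:4}.

\subsection{Trace results}

If $D\subset\Om$ is an extension set and $u\in N^{1,p}(\Om)$, then the trace
\begin{equation}\label{eq:trace}
T_Du(x):=\lim_{r\to0^+}\fint_{B(x,r)\cap D}u\,d\mu
\end{equation}
exists for quasievery $x\in\overline D$, see Section~\ref{Sec:2}. Different sets $D$ may give different values at the same point, as they should on the two sides of a slit. Our second main theorem says that these traces lose no information.

\begin{theorem}\label{thm:main2}
There is $A\ge1$, depending only on the data, such that every open set $\Om\subsetneq X$ contains a countable family $\mathcal D$ of $A$-extension domains with the following property. A function $u\in N^{1,p}(\Om)$ belongs to $N^{1,p}_0(\Om)$ if and only if
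\[
T_Du=0\quad\text{quasieverywhere on }\partial D\cap\partial\Om,\quad\text{for each }D\in\mathcal D.
\]
Consequently, if $K=X\setminus\Om$ is compact and $\Sigma\supset K$ is open, then
\begin{equation}\label{eq:cap2}
\capa_p\Bigl(\,\bigcup_{D\in\mathcal D}\partial D\cap K,\ \Sigma\Bigr)=\capa_p(K,\Sigma).
\end{equation}
\end{theorem}

This gives the variational Dirichlet problem a pointwise meaning on every domain. Suppose that $\Om$ is bounded, that its complement has positive capacity, and that $f\in N^{1,p}(\Om)$. There is a unique $p$-harmonic function $u$ with $u-f\in N^{1,p}_0(\Om)$, see~\cite[Chapters~7 and~8]{BB}. By Theorem~\ref{thm:main2}, it is the only $p$-harmonic function in $N^{1,p}(\Om)$ with the same traces as $f$ on the $p$-visible boundary.

The characterizations of zero boundary values in~\cite{SZ,KKST} impose a condition at quasievery point of the whole boundary. In contrast, the $p$-visible boundary can omit a part of $\partial\Om$ of positive capacity (Example~\ref{ex:spiral}). For Euclidean domains and $p>n$, boundary values at accessible points were studied in~\cite{Sh}.

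Our construction also gives a Besov trace theorem like that of~\cite{EGKS1}. Thickness is needed in one ball only, and $\mu|_\Om$ need not be doubling or support a Poincar\'e inequality.

\begin{theorem}\label{thm:besov}
Suppose that $X$ supports a $q$-Poincar\'e inequality, $q\ge 1$, and that $t_0>0$ and $\max\{t_0,q\}<\tau<p$. Let $\Om\subsetneq X$ be open, $z_0\in\Om$, $r=d_\Om(z_0)$, and assume that for some $c_0>0$,
\[
\Hc^{-t_0}_{2r}(B(z_0,2r)\setminus\Om)\ge c_0\,\frac{\mu(B(z_0,2r))}{(2r)^{t_0}}.
\]
Then there are a $C$-extension domain $D$ with $z_0\in D\subset\Om$ and a measure $\nu$ on $\partial D\cap\partial\Om\cap B(z_0,3r)$, of total mass $\mu(B(z_0,r))/r^\tau$, such that $\nu(B(x,\rho))\le C\mu(B(x,\rho))/\rho^\tau$ for $x\in X$ and $0<\rho\le 6r$. Moreover, for $u\in N^{1,p}(\Om)$,
\begin{align*}
\iint\frac{|T_Du(x)-T_Du(y)|^p}{d(x,y)^{p-\tau}\,\nu(B(x,2d(x,y)))}\,d\nu(y)\,d\nu(x)&\le C\int_Dg_u^p\,d\mu,\\
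\int|T_Du|^p\,d\nu&\le C\,r^{-\tau}\int_D\bigl(|u|^p+r^pg_u^p\bigr)\,d\mu.
\end{align*}
Here $C$ depends only on $c_0$, the exponents, the data and the $q$-Poincar\'e constants.
\end{theorem}

Theorems~\ref{thm:main2} and~\ref{thm:besov} are proved in Section~\ref{Sec:5}.

\subsection{Structure of the paper}

Section~\ref{Sec:2} collects notation and four preliminary lemmas. In Section~\ref{Sec:3} we build $D$, scale by scale, out of balls in which the complement of $\Om$ has small content. Such balls need not lie in $\Om$, and this lets $D$ pass through dust. Where the complement is thick, it is approached along well-separated ``probes''. The separation keeps $D$ from touching itself across the boundary. In Section~\ref{Sec:4} we obtain the constant $1+\eps$ by allowing a bounded number of unrestricted moves in the construction. Traces are treated in Section~\ref{Sec:5}, and Section~\ref{Sec:6} gives examples and open questions.

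Several ingredients come from earlier work. The use of a small scale ratio to absorb a fixed loss in each generation of a Frostman construction follows~\cite{Az,GK,EGKS1}. Comparing the content of a set with that of its boundary is also the basis of~\cite{EGKS2}. The choice of radii in~\eqref{eq:gap} is due to Rajala~\cite{Ra}, who used it to approximate domains by uniform domains. Poincar\'e inequalities for perforated sets with regular, separated holes were proved in~\cite{EG}. The cutoff $\phi$ is built from a distance of Agmon type~\cite{Ag}.

\section{Preliminaries}\label{Sec:2}

Balls are open and come with a center and a radius, and $\lambda B$ is the concentric ball of radius $\lambda\rad(B)$. The measure $\mu$ is \emph{doubling} if $0<\mu(2B)\le C\mu(B)<\infty$ for all balls. With $M$ the uncentered maximal operator, we put $M_ag:=(M(g^a))^{1/a}$. This operator is bounded on $L^p$ when $a<p$.

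A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ in an open set if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ in that set with end points $x,y$. The space $N^{1,p}$ consists of the $L^p$-functions with an upper gradient in $L^p$, and $g_u$ denotes the minimal $p$-weak upper gradient. There is $h\in L^p$ such that $g_u+\lambda h$ is an upper gradient for all $\lambda>0$, so the estimates below pass from upper gradients to $g_u$. The space $N^{1,p}_0(\Om)$ consists of the functions whose extension by zero lies in $N^{1,p}(X)$.

A set is \emph{polar} if its Sobolev $p$-capacity is zero, and \emph{quasieverywhere} (q.e.) means outside a polar set. We let $\capa_p(S,\Sigma)$ be the infimum of $\int_Xg_v^p\,d\mu$ over $v\in N^{1,p}(X)$ with $v=1$ on $S$ and $v=0$ outside $\Sigma$. A function $G\ge0$ is a \emph{Haj\l asz gradient} of $u$ on $Y$ if
\[
|u(x)-u(y)|\le d(x,y)\,(G(x)+G(y))
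\]
for all $x,y\in Y$ outside an exceptional set of measure zero. We use the basic calculus of weak upper gradients from~\cite{BB,HKST} and the following facts.

\begin{enumerate}
\item[(F1)] By the theorem of Keith and Zhong~\cite{KZ}, $X$ supports a $q$-Poincar\'e inequality for some $1\le q<p$. As $X$ is geodesic, no dilation of the ball is needed~\cite[Remark~9.1.19]{HKST}: if $g$ is an upper gradient of $u\in L^1(B)$ in a ball $B$, then
\[
\fint_B|u-u_B|\,d\mu\le C\rad(B)\Bigl(\fint_Bg^q\,d\mu\Bigr)^{1/q}.
\]
\item[(F2)] If $f\in N^{1,p}_\loc(X)$, then $CM_qg_f$ is a Haj\l asz gradient of $f$ on $X$, the function $f$ is continuous along $p$-almost every curve, and quasievery point is a Lebesgue point of $f$, see~\cite[Chapters~6--9]{HKST}.
\item[(F3)] If $Z$ is polar, then $p$-almost every curve avoids $Z$. There is also a nonnegative $v\in N^{1,p}(X)$ that tends to $\infty$ at each point of $Z$, because the capacity is an outer capacity~\cite[Chapter~5]{BB}.
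\item[(F4)] Let $D$ satisfy (E1) at scale $\rho$, so that $\mu(\partial D)=0$ by Lebesgue's theorem. Then a linear (Whitney) operator extends each $u\in L^p(D)$ with a Haj\l asz gradient $G\in L^p(D)$ to a function $\mathcal Eu\in N^{1,p}(X)$ with
\[
\rho^{-1}\|\mathcal Eu\|_{L^p}+\|g_{\mathcal Eu}\|_{L^p}\le C(A)\bigl(\rho^{-1}\|u\|_{L^p}+\|G\|_{L^p}\bigr),
\]
see~\cite[Theorem~6]{HKT} and~\cite{GIZ}.
\end{enumerate}

If $D$ satisfies (E1) and $f\in N^{1,p}_\loc(X)$ agrees with $u$ on $D$, then $T_Du=f$ at all Lebesgue points of $f$ in $\overline D$, and hence q.e.\ on $\overline D$. This justifies~\eqref{eq:trace}.

\begin{definition}
For $0<a\le p$ put $h_a(B):=\mu(B)/\rad(B)^a$. The \emph{$a$-codimensional Hausdorff content} $\Hc^{-a}_r(S)$ is the infimum of $\sum_ih_a(\Delta_i)$ over all countable covers of $S$ by balls $\Delta_i$ of radius at most $r$. The \emph{density} of $S$ in a ball $B$ is
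\[
\Theta_a(S,B):=\Hc^{-a}_{\rad(B)}(S\cap B)/h_a(B).
\]
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:monotone}
\mu(S\cap B)/\mu(B)\le\Theta_a(S,B)\le\Theta_{a'}(S,B)\le1\qquad\text{when }a\le a'.
\end{equation}
Covering a ball by boundedly many smaller ones gives $\Hc^{-a}_{\Lambda r}\le\Hc^{-a}_r\le C(\Lambda)\Hc^{-a}_{\Lambda r}$ for $\Lambda\ge1$, which we use without comment. The next lemma is the usual weak type estimate for contents, cf.~\cite{OV}.

\begin{lemma}\label{lem:weak}
Let $0<\lambda\le1$. If each point of $Z$ lies in a ball $B$ with $\rad(B)\le r$ and $\Theta_a(S,B)\ge\lambda$, then $\Hc^{-a}_r(Z)\le C\lambda^{-1}\Hc^{-a}_r(S)$.
\end{lemma}

\begin{proof}
Cover $S$ by balls $\Delta_i$ of radius at most $r$. If one of the given balls meets a $\Delta_i$ of at least the same radius, then it lies in $3\Delta_i$. From the other given balls choose $B_k$ such that the balls $3B_k$ are disjoint and the balls $15B_k$ cover all of them. Any $\Delta_i$ that meets $B_k$ has smaller radius and lies in $3B_k$. Hence $\lambda\sum_kh_a(B_k)\le\sum_ih_a(\Delta_i)$, and the balls $3\Delta_i$ and $15B_k$ cover $Z$.
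\end{proof}

A closed set of small density leaves a weak form of the Poincar\'e inequality intact.

\begin{lemma}\label{lem:thin}
For each $0<\theta<1$ there is $0<\delta\le\frac12$ with the following property. Let $B$ be a ball of radius $r$ and $S$ a closed set with $\Theta_q(S,B)<\delta$. Let $u$ be measurable and a.e.\ finite in $B\setminus S$, with an upper gradient $g$ there. Then there is $c\in\R$ such that
\[
|u-c|\le C(\theta)\,I,\qquad I:=r\Bigl(\frac1{\mu(B)}\int_{B\setminus S}g^q\,d\mu\Bigr)^{1/q},
\]
on a subset of $B\setminus S$ of measure at least $(1-\theta)\mu(B)$.
\end{lemma}

\begin{proof}
Cover $S\cap B$ by balls $\Delta_i$ of radii $\rho_i\le r$ with $\sum_ih_q(\Delta_i)<\delta h_q(B)$. The function $\zeta=\sup_i(1-\dist(\cdot,\Delta_i)/\rho_i)_+$ equals $1$ in a neighborhood of $S\cap B$, and has the upper gradient $g_0=\sup_i\rho_i^{-1}\chi_{3\Delta_i}$. Moreover,
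\[
\mu(\{\zeta>0\})+r^q\int g_0^q\,d\mu\le C\delta\mu(B).
\]
Let $c$ be a median of $u$ on $B\setminus S$. For $\lambda>0$ put $f_\pm=(1-\zeta)\min\{1,(u-c)_\pm/\lambda\}$, with $f_\pm=0$ on $S$. Each of these functions vanishes on at least half of $B$. It has the upper gradient $g_0+\lambda^{-1}g\chi_{B\setminus S}$ in each of the open sets $B\setminus S$ and $B\cap\bigcup_i\Delta_i$, and hence in $B$. By (F1), $\mu(\{f_\pm=1\})\le C(\delta^{1/q}+I/\lambda)\mu(B)$. Therefore
\[
\mu\bigl((S\cap B)\cup\{|u-c|\ge\lambda\}\bigr)\le C(\delta^{1/q}+I/\lambda)\,\mu(B).
\]
Choose $\delta$ with $C\delta^{1/q}\le\theta/2$, and let $\lambda$ decrease to $2CI/\theta$.
\end{proof}

\begin{lemma}\label{lem:separate}
For each $0<\theta\le\frac12$ there is $\lambda>0$ with the following property. Let $Q$ be a ball and $U\subset Q$ an open set with $\mu(U)\ge\theta\mu(Q)$. Then each $y\in Q\setminus\overline U$ lies in a ball $B\subset Q$ with $\rad(B)\le\rad(Q)$ and $\Theta_q(\partial U,B)\ge\lambda$.
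\end{lemma}

\begin{proof}
Starting from $Q$, repeatedly halve the radius and move the center halfway along a geodesic to $y$. This gives balls $Q=B_0\supset B_1\supset\cdots$ containing $y$. Let $i\ge1$ be the first index with $\mu(U\cap B_i)<\theta\mu(B_i)$, and put $B=B_{i-1}$. Then $\mu(U\cap B)\ge\theta\mu(B)$ and $\mu(B\setminus U)\ge\mu(B_i)/2\ge\mu(B)/C$. The function $\chi_U$ has upper gradient $0$ in $B\setminus\partial U$. If $\Theta_q(\partial U,B)$ were small enough, then by Lemma~\ref{lem:thin} it would be constant on so large a part of $B$ that one of these two lower bounds fails.
\end{proof}

We say that a rectifiable curve $\gamma:[0,\ell]\to X$, parametrized by arclength, \emph{exits} $\Om$ if $\ell>0$, $\gamma([0,\ell))\subset\Om$ and $\gamma(\ell)\in\partial\Om$.

\begin{lemma}\label{lem:glue}
Let $w\in N^{1,p}_\loc(\Om)$ with $g_w\in L^p(\Om)$. Suppose that $w(\gamma(a))\to0$ as $a\to\ell$ for $p$-almost every curve $\gamma$ that exits $\Om$. Then $g_w\chi_\Om$ is a $p$-weak upper gradient in $X$ of the extension of $w$ by zero.
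\end{lemma}

\begin{proof}
Discard the curves that have a subcurve, in either orientation, on which the hypothesis or the upper gradient inequality in $\Om$ fails. These form a family of $p$-modulus zero. If a remaining curve meets $X\setminus\Om$, cut it at its first and last points there. The value of $|w|$ at each end point is at most the integral of $g_w$ over the corresponding end piece.
\end{proof}

\noindent{\bf Standing assumptions:} \emph{The space $X$ is complete and geodesic, $\mu$ is doubling, and a $p$-Poincar\'e inequality holds with $1<p<\infty$. With $q$ as in {\rm(F1)}, we fix exponents
\[
q<t<\tau<s<p
\]
and count them among the data. Assuming that $X$ is geodesic is harmless. The other assumptions make $X$ quasiconvex, and passing to the length metric does not change upper gradients or capacities.}

\section{Construction of $D$ and the Frostman measure $\nu$}\label{Sec:3}

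Let $\Om\subsetneq X$ be open, let $K=X\setminus\Om$, and let $r_0>0$. We use a density threshold $\sigma$ and a scale ratio $\eta$, and put $r_j=\eta^jr_0$. First $\sigma$ and then $\eta$ is chosen small, depending only on the data; the requirements are stated as they arise. In this section, constants denoted by $C$ do not depend on $\sigma$ or $\eta$. The constants implicit in $\lesssim$ may depend on them, and any further dependence is shown by a subscript.

For each $j\ge0$ fix a maximal $r_j$-separated set $N_j\subset X$. Its points are the \emph{nodes of level $j$}, and nodes of different levels are regarded as distinct. The balls $b_z:=B(z,r_j)$, $z\in N_j$, cover $X$. If $O$ is a connected set, then any two of the nodes $z\in N_j$ with $b_z\cap O\ne\emptyset$ are joined by a sequence of such nodes, with steps shorter than $2r_j$.

Choose radii $\rho_z\in[2r_j,3r_j]$, $z\in N_j$, one after another, so that
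\begin{equation}\label{eq:gap}
|d(z,z')-\rho_z-\rho_{z'}|\ge\beta r_j\qquad\text{for distinct }z,z'\in N_j.
\end{equation}
Only the boundedly many nodes within distance $7r_j$ of $z$ restrict $\rho_z$, and each of them excludes an interval of length $2\beta r_j$. So this is possible with some $\beta\in(0,1)$ that depends only on the doubling constant. We require $10^4\eta<\beta$ and $\eta^{t-q}\le\frac12$.

Put $B_z:=B(z,\rho_z)$. Call $z,z'\in N_j$ \emph{adjacent} if $d(z,z')<\rho_z+\rho_{z'}+\beta r_j$; this holds in particular when $d(z,z')\le4r_j$. By~\eqref{eq:gap}, the set $B_z\cap B_{z'}$ then contains a ball of radius $\beta r_j/2$ centered on a geodesic from $z$ to $z'$. By doubling and bounded overlap, we can fix $0<\theta\le\frac14$, independent of $\sigma$ and $\eta$, such that for $z\in N_j$,
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta\,(\mu(B_z)+\mu(B_{z'}))<\mu(B_z\cap B_{z'})\quad\text{if $z'$ is adjacent to $z$},\\
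\theta\sum_{v\in N_{j+1},\ b_v\cap B_z\ne\emptyset}\mu(B_v)<(1-2\theta)\,\mu(B_z).
\end{gathered}
\end{equation}
Let $\delta$ be given by Lemma~\ref{lem:thin} for this $\theta$. Finally, put
\[
W_j:=\overline{\{x:\Theta_t(K,B(x,20r_j))\ge\sigma\}},\qquad F_j:=\{x:\dist(x,W_j)>100r_j\}.
\]
The set $F_j$ is open and contains $\{d_\Om>120r_j\}$, but it may also meet $K$. A node $z\in N_j$ is \emph{free} if $b_z$ meets $F_j$, and \emph{light} if $b_z\not\subset W_j$. Free nodes are light, and satisfy $\dist(z,W_j)>99r_j$.

The gap between the exponents $q$ and $t$ makes smallness of $K$ at one scale persist in most places at all smaller scales.

\begin{lemma}\label{lem:light}
Let $z\in N_j$ be light, and put $E_z:=B(z,10r_j)\cap\bigl(K\cup\bigcup_{l>j}(X\setminus F_l)\bigr)$. Then
\[
\Hc^{-q}_{r_j}(E_z)\le C(\sigma+\eta^{t-q})\,h_q(B_z).
\]
\end{lemma}

\begin{proof}
As $z$ is light, we can cover $K\cap B(z,19r_j)$ by balls $\Delta_i$ of radius at most $r_j$ with $\sum_ih_t(\Delta_i)\le C\sigma h_t(B_z)$. Then also $\sum_ih_q(20\Delta_i)\le C\sigma h_q(B_z)$.

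For $l>j$ let $Z_l$ be a maximal $200r_l$-separated subset of
\[
\{x\in B(z,11r_j):\Theta_t(K,B(x,20r_l))\ge\sigma\}.
\]
The balls $B(x,301r_l)$, $x\in Z_l$, cover $B(z,10r_j)\setminus F_l$. If $B(x,20r_l)$ meets a ball $\Delta_i$ of radius at least $20r_l$, then $B(x,301r_l)\subset20\Delta_i$. Let $Z_l'$ consist of the other points of $Z_l$. For $x\in Z_l'$, the number $\sigma h_t(B(x,20r_l))$ is at most the sum of $h_t(\Delta_i)$ over the balls $\Delta_i$ that meet $B(x,20r_l)$. By separation, no $\Delta_i$ is counted for two points of $Z_l'$. Thus $\sum_{x\in Z_l'}h_t(B(x,20r_l))\le Ch_t(B_z)$, and so
\[
\sum_{x\in Z_l'}h_q(B(x,301r_l))\le C\,(r_l/r_j)^{t-q}\,h_q(B_z).
\]
Summing over $l>j$ completes the proof.
\end{proof}

For small $\sigma$ and $\eta$, it follows that $\Theta_q(X\setminus F_{j+1},B_z)<\delta$ whenever $z\in N_j$ is light. Apply Lemma~\ref{lem:thin} to a function that takes distinct constant values on the components of the open set $B_z\cap F_{j+1}$. We find that one of these components, which we denote by $U_z$, satisfies
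\[
\mu(U_z)\ge(1-\theta)\,\mu(B_z).
\]

\begin{constr}\label{constr}
Fix an integer $m\ge0$ and a set of free nodes of level $0$, called \emph{roots}. We select a family of light nodes. A selected node $z\in N_j$ has a \emph{territory} $Q_z$, which is $B_z$ except for the non-free nodes called \emph{heads} below. Let $O_z$ be the component of $Q_z\cap F_{j+1}$ that contains $U_z$. The \emph{children} of $z$ are the nodes $v\in N_{j+1}$ with $b_v\cap O_z\ne\emptyset$. All children are free. Note that the children of a free node are defined independently of the selection.

A \emph{descent} is a move from a node to one of its children. A \emph{detour} is a move from a free node $z\in N_j$ to a free node $z'$ of one of two kinds: a \emph{side step}, where $z'\in N_j$ and $d(z,z')\le4r_j$, or an \emph{ascent}, where $z$ is a child of $z'$. A \emph{seed} is a node that can be reached from a root by descents and at most $m$ detours.

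For $j=0,1,\dots$ we now proceed as follows.
\begin{enumerate}
\item Select the seeds of level $j$, and the children of the selected nodes of level $j-1$. Those among them with $\dist(z,W_j)\le101r_j$ are the \emph{frontier} nodes.
\item Choose a maximal $1000r_j$-separated set of frontier nodes, called \emph{bases}. Join each base by a geodesic to a nearest point $w\in W_j$. Select all nodes $v\in N_j$ for which $b_v$ meets this geodesic; they form the \emph{probe} of the base. They are light, since the geodesic meets $W_j$ only at $w$.
\item In each probe, designate one node $v$ with $w\in b_v$ as the \emph{head}, and put $Q_v:=B(v,22r_j)$.
\end{enumerate}
Finally, let
\[
D:=\bigcup_{j\ge0}\ \bigcup\,\{B_z:z\in N_j\text{ is selected and }d_\Om(z)>10r_j\},\qquad V:=\overline D\cap K=\partial D\cap\partial\Om.
\]
\end{constr}

The set $D$ is open and contained in $\Om$. We record four consequences of the construction.

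\begin{enumerate}
\item[(C1)] If $y\in\Om$ lies in $b_z$ for selected nodes $z$ of arbitrarily high level, then $y\in D$.
\item[(C2)] Each frontier node of level $j$ is within distance $1102r_j$ of a head of level $j$. The territory of such a head contains a ball $B(x,20r_j)$ with $\Theta_t(K,B(x,20r_j))\ge\sigma$.
\item[(C3)] If $z,z'\in N_j$ are selected and $\dist(Q_z,Q_{z'})<\beta r_j$, then $z$ and $z'$ are adjacent or belong to the same probe.
\item[(C4)] Call a move from a base to a node of its probe a \emph{probe step}. Each $y\in D$ has a \emph{lineage}: an infinite sequence of moves through selected nodes that starts at a root, has at most $m$ detours and at most one probe step at each level, and ends with descents through nodes $z$ with $y\in b_z$.
\end{enumerate}

Properties (C1) and (C2) are immediate. In (C3), the nodes are adjacent if neither is a head. If $z$ is a head, then $d(z,z')<45r_j$ and $\dist(z',W_j)<46r_j$. So $z'$ is not free, and it belongs to a probe. The two bases are less than $(102+45+102)r_j$ apart, and hence they coincide.

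For (C4), induction on the level shows that each selected node is reached by a finite sequence of moves of the stated kind. If $y\in B_z$ with $z\in N_j$ selected and $d_\Om(z)>10r_j$, then $B_z\subset F_{j+1}$. As balls are connected, $U_z=B_z$. So any $v\in N_{j+1}$ with $y\in b_v$ is a child of $z$. It satisfies $d_\Om(v)>10r_{j+1}$, and we can repeat this step.

\begin{lemma}\label{lem:fill}
For each selected node $z$ we have $\Theta_q(X\setminus D,B_z)\le C(\sigma+\eta^{t-q})$.
\end{lemma}

\begin{proof}
Let $z\in N_j$ and $y\in B_z\setminus(D\cup E_z)$. Then $y\in\Om$, and $y\in F_l$ for all $l>j$. If $y\in U_z$, pass to a child $v$ of $z$ with $y\in b_v$, and repeat. By (C1) this process stops. So there is a selected node $v$, of some level $l\ge j$, with $y\in B_v\setminus U_v$.

As $U_v$ is a component of $B_v\cap F_{l+1}$, we have $B_v\cap\partial U_v\subset B_v\setminus F_{l+1}\subset E_z$. In particular $y\notin\overline{U_v}$. By Lemma~\ref{lem:separate}, the point $y$ lies in a ball $B$ of radius at most $3r_j$ with $\Theta_q(E_z,B)\ge1/C$. Now Lemma~\ref{lem:weak} gives $\Hc^{-q}_{r_j}(B_z\setminus D)\le C\Hc^{-q}_{r_j}(E_z)$, and Lemma~\ref{lem:light} applies.
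\end{proof}

We take $\sigma$ and $\eta$ so small that the bound in Lemma~\ref{lem:fill} is less than $\delta$.

\begin{prop}\label{prop:ext}
There is $A$, depending only on $m$ and the data, such that $D$ satisfies {\rm(E1)} for $r\le r_0$ and is an $A$-extension set at every scale $\rho\le r_0/A$. If there is just one root, then $D$ is an $A$-extension domain, and $A\,M_q(g_u\chi_D)$ is a Haj\l asz gradient on $D$ of each $u\in N^{1,p}(D)$.
\end{prop}

\begin{proof}
\emph{Step 1: Geometry of lineages.} Fix $y\in D$ and a lineage of $y$. A move that starts at level $i$ has length at most $23r_i$ for a descent, $102r_i$ for a probe step, $4r_i$ for a side step, and $4r_{i-1}$ for an ascent. At most $2m+2$ moves start at each level, and there are at most $m$ ascents in all. Hence
\begin{equation}\label{eq:near}
d(z,y)\lesssim_mr_i\qquad\text{for each node $z$ of level $i$ in the lineage.}
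\end{equation}
Given $r\le r_0$, the ball $B(y,r)$ therefore contains a ball $B_z$ of comparable radius with $z$ selected. By Lemma~\ref{lem:fill} and~\eqref{eq:monotone}, $\mu(B_z\cap D)\ge\mu(B_z)/2$. This gives (E1) for centers in $D$, and hence for centers in $\overline D$.

Let $a_l$ be the last node of level $l$ in the lineage. It is followed by a descent, and all later nodes have level greater than $l$. Call a level \emph{calm} if no detour starts or ends at it. At most one probe step and one descent start at a calm level. So if the levels $l+1,\dots,l+m+2$ are calm, then
\begin{equation}\label{eq:calm}
\dist(y,Q_{a_l})\le r_{l+1}+125\sum_{i>l}r_i+(2m+2)\sum_{i>l+m+2}4r_{i-1}\le300\,r_{l+1}.
\end{equation}

Put $J=(4m+1)(m+2)$. Let $y'\in D$ satisfy $r_{n+1}<d(y,y')\le r_n$ with $n\ge J$, and define $a_l'$ from a lineage of $y'$. At most $4m$ levels fail to be calm for one of the two lineages. Divide the levels $n-J+1,\dots,n$ into $4m+1$ blocks of length $m+2$. One block is calm for both lineages; let $l+1$ be its first level. By~\eqref{eq:calm}, $\dist(Q_{a_l},Q_{a_l'})\le601r_{l+1}<\beta r_l$. Thus (C3) shows that
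\begin{equation}\label{eq:link}
r_l\lesssim_md(y,y'),\quad\text{and $a_l$, $a_l'$ are adjacent or belong to the same probe.}
\end{equation}

\emph{Step 2: One move.} Let $g\in L^p(D)$ be an upper gradient of $u\in N^{1,p}(D)$, and put $g=0$ outside $D$. By Lemmas~\ref{lem:fill} and~\ref{lem:thin}, for each selected $z\in N_i$ there are $c_z\in\R$ and $\Gamma_z\subset B_z\cap D$ with
\[
\mu(\Gamma_z)\ge(1-\theta)\mu(B_z),\qquad|u-c_z|\le Cr_i\Bigl(\fint_{B_z}g^q\,d\mu\Bigr)^{1/q}\ \text{ on }\Gamma_z.
\]
We claim that if two selected nodes $z,z'$ are adjacent or related by one move, and $i$ is the smaller of their levels, then
\begin{equation}\label{eq:move}
|c_z-c_{z'}|\lesssim r_i\Bigl(\fint_{B(z,110r_i)}g^q\,d\mu\Bigr)^{1/q}.
\end{equation}
For adjacent nodes this holds because $\Gamma_z\cap\Gamma_{z'}\ne\emptyset$ by~\eqref{eq:theta}. That covers side steps. It also covers probe steps, since a probe is a set of boundedly many nodes which is connected under adjacency.

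In the same way, the children of $z$ are connected under adjacency, and their number is bounded in terms of $\eta$. So for descents and ascents it is enough to find one child $v$ of $z$ with $\Gamma_z\cap\Gamma_v\ne\emptyset$. If there were none, then $\Gamma_z\cap U_z$ would be covered by the sets $B_v\setminus\Gamma_v$, where $v\in N_{i+1}$ and $b_v$ meets $U_z$. Since $\mu(\Gamma_z\cap U_z)\ge(1-2\theta)\mu(B_z)$, this contradicts~\eqref{eq:theta}. The claim follows.

\emph{Step 3: Conclusion.} Let $y,y'\in D$ be Lebesgue points of $u$ at which $M_qg$ is finite. Then $c_{a_l}\to u(y)$ and $c_{a_l'}\to u(y')$ as $l\to\infty$. Suppose that $0<d(y,y')\le r_J$, and choose $l$ as in~\eqref{eq:link}. We sum~\eqref{eq:move} over the moves that follow $a_l$ and $a_l'$, and use it at most twice more to compare $c_{a_l}$ with $c_{a_l'}$. In view of~\eqref{eq:near}, we obtain
\begin{equation}\label{eq:pointwise}
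|u(y)-u(y')|\le A\,d(y,y')\bigl(M_q(g\chi_{B'})(y)+M_q(g\chi_{B'})(y')\bigr),\qquad B'=B(y,A\,d(y,y')),
\end{equation}
with $A$ depending only on $m$ and the data.

Let $\rho\le r_J/2$. Averaging~\eqref{eq:pointwise} over $y,y'\in B\cap D$, and using (E1) and the boundedness of $M_q$ on $L^p$, gives (E2) with a larger constant. Also, $AM_qg+|u|/\rho$ is a Haj\l asz gradient of $u$ on $D$, so (E3) follows from (F4).

If there is just one root, then $\diam D\lesssim_mr_0$ by~\eqref{eq:near}, and (E1) holds at scale $\diam D$. Summing along both lineages from the root gives~\eqref{eq:pointwise} also when $d(y,y')>r_J$. So (E2) and (E3) hold at scale $\diam D$. Taking $u$ to be the characteristic function of a component of $D$, with $g=0$, shows that $D$ is connected.
\end{proof}

We now show that $V$ is large. Let $m_0(\Lambda)$ be a bound, depending only on $\Lambda$ and the doubling constant, for the number of nodes of level $j$ in a ball of radius $(\Lambda+1)r_j$. It is essential that the constant in~\eqref{eq:frostman} does not depend on $m$.

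\begin{prop}\label{prop:frostman}
Let $x\in F_j$, $\Lambda\ge1$ and $\lambda>0$ satisfy $\Theta_t(K,B(x,\Lambda r_j))\ge\lambda$. Suppose that a node $z\in N_j$ with $x\in b_z$ can be reached from a root by descents and at most $m-m_0(\Lambda)$ detours. Then there is a probability measure $\nu$ on $V\cap B(x,(\Lambda+1200)r_j)$ such that
\begin{equation}\label{eq:frostman}
\nu(B)\lesssim_{\Lambda,\lambda}\frac{h_\tau(B)}{h_\tau(B(x,r_j))}\qquad\text{for all balls $B$ with }\rad(B)\le r_j.
\end{equation}
\end{prop}

\begin{proof}
Give each selected node $v\in N_l$ the weight $\omega(v):=\Hc^{-t}_{r_l}(K\cap Q_v)$. Then $\omega(v)\le Ch_t(B_v)$, and by (C2),
\begin{equation}\label{eq:head}
\omega(v)\ge C^{-1}\sigma\,h_t(B_v)\qquad\text{if $v$ is a head.}
\end{equation}

\emph{Step 1: A starting node.} Let $O$ be the component of $B(x,\Lambda r_j)\cap F_j$ that contains $x$. The nodes $v\in N_j$ with $b_v\cap O\ne\emptyset$ are free, and are reached from $z$ by at most $m_0(\Lambda)$ side steps. So they are seeds. If $O=B(x,\Lambda r_j)$, then their weights add up to at least $\lambda h_t(B(x,\Lambda r_j))$. Otherwise this connected ball contains a point of $\partial O$, which is not in $F_j$. Then one of these nodes is a frontier node, and (C2) provides a head nearby. In both cases there is a selected node $v_j\in N_j$ with
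\begin{equation}\label{eq:start}
d(v_j,x)\le(\Lambda+1103)r_j\qquad\text{and}\qquad h_t(B(x,r_j))\lesssim_{\Lambda,\lambda}\omega(v_j).
\end{equation}

\emph{Step 2: One generation.} For a selected node $v\in N_l$, let $\mathcal S(v)$ be the set of selected nodes $v'\in N_{l+1}$ with $d(v,v')\le23r_l$. We claim that
\begin{equation}\label{eq:generation}
\omega(v)\le C\sigma^{-1}\sum_{v'\in\mathcal S(v)}\omega(v').
\end{equation}
The territories of the children of $v$ cover $O_v$, so $\Hc^{-t}_{r_l}(K\cap O_v)$ is at most the sum on the right. For the rest of $Q_v$, put $S=Q_v\cap\partial O_v$. Since $\mu(O_v)\ge\mu(Q_v)/C$, Lemmas~\ref{lem:separate} and~\ref{lem:weak} together with~\eqref{eq:monotone} give
\[
\Hc^{-t}_{r_l}(Q_v\setminus O_v)\le C\,\Hc^{-t}_{r_l}(S).
\]
If $y\in S$, then $y\notin F_{l+1}$. Any $v'\in N_{l+1}$ with $y\in b_{v'}$ is a child of $v$, and so it is a frontier node. By (C2), the set $S$ is therefore covered by the balls of radius $1103r_{l+1}$ around the heads in $\mathcal S(v)$. Now~\eqref{eq:head} gives~\eqref{eq:generation}.

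\emph{Step 3: The measure.} Consider the Markov chain $v_j,v_{j+1},\dots$ that passes from $v$ to $v'\in\mathcal S(v)$ with probability proportional to $\omega(v')$. By~\eqref{eq:generation} it is well defined, and it visits only nodes of positive weight. Each node lies in at most $C$ of the sets $\mathcal S(v)$. So by induction, with $C_1=C/\sigma$,
\[
\mathbb P(v_l=v)\le C_1^{\,l-j}\,\omega(v)/\omega(v_j).
\]
Our last requirement on $\eta$ is that $C_1\eta^{\tau-t}\le1$. Then $C_1^{\,l-j}\le(r_j/r_l)^{\tau-t}$.

The chain converges to a point $\xi$ with $d(\xi,v_l)\le24r_l$ for all $l$. Each $Q_{v_l}$ meets $K$ and each $B_{v_l}$ meets $D$, so $\xi\in V$. Let $\nu$ be the distribution of $\xi$. If $r_{l+1}<\rho\le r_l$ with $l\ge j$, then for $y\in X$,
\[
\nu(B(y,\rho))\le\mathbb P\bigl(v_l\in B(y,25r_l)\bigr)\lesssim\Bigl(\frac{r_j}{r_l}\Bigr)^{\tau-t}\frac{h_t(B(y,r_l))}{\omega(v_j)}\lesssim\frac{r_j^{\tau-t}}{\omega(v_j)}\,h_\tau(B(y,\rho)).
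\]
Together with~\eqref{eq:start}, this proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{Sec:4}

We first convert a Frostman measure into a pointwise Hardy inequality.

\begin{lemma}\label{lem:hardy}
Let $Y$ be an open set that satisfies {\rm(E1)} with constant $A$ at scale $r$, and let $x\in Y$. Let $\nu$ be a probability measure on $\overline Y\cap B(x,Ar)$ with $\nu(B)\le A\,h_\tau(B)/h_\tau(B(x,r))$ whenever $\rad(B)\le r$. Then $\nu$ vanishes on polar sets.

Suppose in addition that $u$ has a Haj\l asz gradient $G\in L^p(X)$ on $Y$, that $x$ is not in its exceptional set, and that $T_Yu=0$ holds $\nu$-almost everywhere. Then
\[
|u(x)|\lesssim_Ar\,\bigl(G(x)+M_sG(x)\bigr).
\]
\end{lemma}

\begin{proof}
For $0\le G\in L^p(X)$ put $PG(\xi):=\sum_{i\ge0}2^{-i}r\fint_{B(\xi,2^{-i}r)}G\,d\mu$, and let $B^*=B(x,(A+1)r)$. For $\rho\le r$, Fubini's theorem gives
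\[
\int\fint_{B(\xi,\rho)}G^s\,d\mu\,d\nu(\xi)\lesssim\int_{B^*}G(y)^s\,\frac{\nu(B(y,\rho))}{\mu(B(y,\rho))}\,d\mu(y)\lesssim_A\Bigl(\frac r\rho\Bigr)^\tau\fint_{B^*}G^s\,d\mu.
\]
As $\tau<s$, H\"older's inequality and summation over $i$ yield
\begin{equation}\label{eq:potential}
\int PG\,d\nu\lesssim_Ar\Bigl(\fint_{B^*}G^s\,d\mu\Bigr)^{1/s}<\infty.
\end{equation}
Let $Z$ be polar, take $v$ from (F3), and let $G\in L^p(X)$ be a Haj\l asz gradient of $v$. For $\xi\in Z$ the means $v_{B(\xi,2^{-i}r)}$ tend to $\infty$, and telescoping gives $PG(\xi)=\infty$. Thus $\nu(Z)=0$.

For the second claim, let $\xi\in\overline Y\cap B(x,Ar)$ satisfy $T_Yu(\xi)=0$. Compare $u(x)$ with the mean of $u$ over $B(\xi,r)\cap Y$, and telescope over the sets $B(\xi,2^{-i}r)\cap Y$. This gives $|u(x)|\lesssim_ArG(x)+PG(\xi)$. Now integrate with respect to $\nu$ and use~\eqref{eq:potential}.
\end{proof}

We keep the notation of Section~\ref{Sec:3} and introduce a second, lower threshold $\sigma'>0$. Put
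\[
H_j:=\{x\in X:\Theta_t(K,B(x,200r_j))\ge\sigma'\}.
\]
Let $l\in\{j,j+1\}$. If $B(x,4r_j)\not\subset F_l$, then $B(x,200r_j)$ contains a ball $B(x',20r_l)$ with $\Theta_t(K,B(x',20r_l))\ge\sigma$. So we can fix $\sigma'$, depending only on the data, such that $B(x,4r_j)\subset F_j\cap F_{j+1}$ whenever $x\notin H_j$. It follows that
\begin{equation}\label{eq:clear}
\begin{gathered}
\text{if $x\notin H_j$, $z\in N_j$, $v\in N_{j+1}$ and $x\in b_z\cap b_v$,}\\
\text{then $z$ is free and $v$ is a child of $z$.}
\end{gathered}
\end{equation}
For each $x$ and $j$, fix a node $\pi_j(x)\in N_j$ with $x\in b_{\pi_j(x)}$. Our Hardy weight is
\[
\psi(x):=\sup\{1/r_j:\ j\ge0,\ \dist(x,H_j)<r_j\},
\]
where the supremum of the empty set is $0$. Since $H_j\subset\{d_\Om<200r_j\}$, the Borel function $\psi$ is locally bounded in $\Om$ and vanishes on $\{d_\Om\ge201r_0\}$.

For $x\in\Om$, let $j(x)$ be the least $j\ge0$ such that $\dist(x,H_l)\ge r_l$ for all $l\ge j$. If $\psi(x)>0$, then $j=j(x)\ge1$ and $\dist(x,H_{j-1})<r_{j-1}$. In this case
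\begin{equation}\label{eq:heavy}
\psi(x)\le1/r_j,\qquad x\in F_j,\qquad\Theta_t(K,B(x,\Lambda_0r_j))\ge\lambda_0,
\end{equation}
where $\Lambda_0=201/\eta$ and $\lambda_0>0$ depend only on the data.

Let $\kappa(x)$ be the infimum of $\int_\gamma\psi\,ds$ over all rectifiable curves $\gamma$ in $\Om$, possibly constant, that join $x$ to a point where $\psi=0$. If there is no such curve, let $\kappa(x)=\infty$.

\begin{lemma}\label{lem:cost}
For each integer $k\ge1$ there is $m_1(k)$, depending only on $k$ and the data, with the following property. Suppose that all free nodes of level $0$ are roots, and that $\kappa(x)<k$. Then $\pi_{j(x)}(x)$ can be reached from a root by descents and at most $m_1(k)$ detours.
\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to\Om$ be parametrized by arclength, with $\gamma(0)=x$, $\psi(\gamma(\ell))=0$ and $\int_\gamma\psi\,ds<k$. Call a level $l$ \emph{critical} if $\gamma$ meets $H_l$. Since $\dist(\gamma(\ell),H_l)\ge r_l$, each critical level gives an interval $I_l\subset[0,\ell]$ of length $r_l$ on which $\psi\circ\gamma\ge1/r_l$. The sets $I_l\setminus\bigcup_{i>l}I_i$ are disjoint and have measure at least $r_l/2$. So there are fewer than $2k$ critical levels. At a noncritical level $l$, all the nodes $\pi_l(\gamma(a))$ are free, and we can follow a subarc of length $L$ by $\lceil L/r_l\rceil$ side steps.

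We reach the nodes $\pi_l(x)$, with $l$ noncritical, in increasing order of $l$. If $l=0$, then this node is a root. If $l-1$ is noncritical, then it is a child of $\pi_{l-1}(x)$ by~\eqref{eq:clear}. Otherwise, let $i,\dots,l-1$ be the maximal run of critical levels preceding $l$. There is a point $y=\gamma(a)$ with $a\le kr_i$ that lies in no $H_n$ with $n\ge i$. Indeed, we can take $a=\ell$ if $\ell\le kr_i$, and otherwise $\psi\circ\gamma$ cannot be at least $1/r_i$ on all of $[0,kr_i]$.

If $i=0$, then $\pi_0(y)$ is a root. If $i\ge1$, then the level $i-1$ is noncritical, and we go from $\pi_{i-1}(x)$ to $\pi_{i-1}(y)$ by at most $k$ side steps. In either case we descend to $\pi_l(y)$, using~\eqref{eq:clear}. We then return along $\gamma$ to $\pi_l(x)$ by at most $\lceil k\eta^{-2k}\rceil$ side steps. There are fewer than $2k$ runs of critical levels, so the total number of side steps is bounded in terms of $k$ and $\eta$.

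Finally, choose a noncritical level $l$ with $j(x)\le l\le j(x)+2k$. By~\eqref{eq:clear}, at most $2k$ ascents lead from $\pi_l(x)$ to $\pi_{j(x)}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be a large integer and $r_0=R/201$. Carry out Construction~\ref{constr} with all free nodes of level $0$ as roots and with $m=m_1(k)+m_0(\Lambda_0)$. By Proposition~\ref{prop:ext}, $D$ is an $A$-extension set at scale $R/A$, where $A$ depends only on $k$ and the data. Define
\[
\phi:=(1-\kappa/k)_+\ \text{ in }\Om,\qquad\phi:=0\ \text{ on }K.
\]
Then $\phi=1$ on $\{d_\Om\ge R\}$. If $\phi(x)>0$, then by Lemma~\ref{lem:cost} and~\eqref{eq:clear} the nodes $\pi_l(x)$, $l\ge j(x)$, are seeds. So $x\in D$ by (C1). In $\Om$, the function $\phi$ is locally Lipschitz with upper gradient $\psi/k$. Hence $g_\phi\le k^{-1}\psi\chi_{\{\phi>0\}}$ almost everywhere in $\Om$.

Let $f$ be as in the theorem, and let $G=CM_qg_f$ be its Haj\l asz gradient from (F2). Then $T_Xf=0$ q.e.\ on $V$. Suppose that $\phi(x)\psi(x)>0$. By~\eqref{eq:heavy} and Lemma~\ref{lem:cost}, Proposition~\ref{prop:frostman} applies at $x$ with $j=j(x)$. Lemma~\ref{lem:hardy}, with $Y=X$ and $r=r_j$, therefore gives
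\[
|f|\,\psi\lesssim G+M_sG\qquad\text{almost everywhere in }\{\phi>0\},
\]
with a constant independent of $k$. By the product rule and the maximal theorem,
\[
\|g_{\phi f}\|_{L^p(\Om)}\le\|g_f\|_{L^p(X)}+k^{-1}\|f\psi\|_{L^p(\{\phi>0\})}\le(1+C_2/k)\,\|g_f\|_{L^p(X)},
\]
where $C_2$ depends only on the data. Choose $k$ with $(1+C_2/k)^p\le1+\eps$.

By (F2) and (F3), $p$-almost every curve avoids $V\cap\{f\ne0\}$ and has $f$ continuous along it. Suppose that such a curve exits $\Om$ at $\xi$. If $\xi\in\overline D$, then $\xi\in V$, so $f$ tends to $0$ along the curve. Otherwise $\phi=0$ near $\xi$. In both cases $\phi f$ tends to $0$. Lemma~\ref{lem:glue} now gives~\eqref{eq:main}.

The first inequality in~\eqref{eq:cap} holds because $K\subset X\setminus D$. For the second, let $v$ be admissible for $\capa_p(V,\Sigma)$ and put $f=1-v$. The function $1-\phi f$ equals $1$ on $X\setminus D$, and it equals $v$ outside the bounded set $\{d_\Om<R\}\subset\Sigma$. So it is admissible for $\capa_p(X\setminus D,\Sigma)$, and its energy is at most $(1+\eps)\int_Xg_v^p\,d\mu$.
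\end{proof}

\section{Traces of Newton-Sobolev functions on the $p$-visible boundary}\label{Sec:5}

A function in $N^{1,p}(\Om)$ need not extend to $X$. We therefore apply Lemma~\ref{lem:hardy} inside the domains that grow from single roots.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $r_0=1$. For each free node $z\in N_j$, $j\ge0$, carry out Construction~\ref{constr} on the levels $j,j+1,\dots$, with $z$ as the only root and with $m=m_0(\Lambda_0)$. Denote the resulting set by $D(z)$, and let $\mathcal D$ be the countable family of these sets. By Proposition~\ref{prop:ext}, they are $A$-extension domains with $A$ depending only on the data. By~\eqref{eq:clear} and (C1), for every $z\in N_j$,
\begin{equation}\label{eq:inD}
\text{if $y\in b_z\cap\Om$ and $y\notin H_l$ for all $l\ge j$, then $z$ is free and $y\in D(z)$.}
\end{equation}

If $u\in N^{1,p}_0(\Om)$, then its extension by zero lies in $N^{1,p}(X)$. Hence $T_Du=0$ q.e.\ on $\partial D\cap\partial\Om$ for each $D\in\mathcal D$.

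Conversely, suppose that all these traces of $u\in N^{1,p}(\Om)$ vanish. By Proposition~\ref{prop:ext}, $G=AM_q(g_u\chi_\Om)$ is a Haj\l asz gradient of $u$ on each $D\in\mathcal D$. Let $x\in\Om$ lie outside the countably many exceptional sets, and suppose that $\psi(x)>0$. Put $j=j(x)$ and $Y=D(\pi_j(x))$; then $x\in Y$ by~\eqref{eq:inD}. By~\eqref{eq:heavy}, Proposition~\ref{prop:frostman} gives a measure on $\partial Y\cap\partial\Om$ to which Lemma~\ref{lem:hardy} applies with $r=r_j$. Thus $|u(x)|\psi(x)\lesssim G(x)+M_sG(x)$, and so
\begin{equation}\label{eq:hardy}
\int_\Om|u|^p\psi^p\,d\mu\lesssim\int_\Om g_u^p\,d\mu<\infty.
\end{equation}

For $D\in\mathcal D$, let $f_D\in N^{1,p}(X)$ be an extension of $u|_D$. It vanishes q.e.\ on $\partial D\cap\partial\Om$. By~\eqref{eq:hardy}, (F2) and (F3), $p$-almost every curve $\gamma:[0,\ell]\to X$ that exits $\Om$ has the following properties:
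\begin{enumerate}
\item $u(\gamma(a))$ has a finite limit $c$ as $a\to\ell$, and $\int_\gamma|u|\psi\,ds<\infty$;
\item for each $D\in\mathcal D$, the function $f_D\circ\gamma$ is continuous, and $f_D(\gamma(\ell))=0$ if $\gamma(\ell)\in\partial D$.
\end{enumerate}
Suppose that $c\ne0$. Then $\psi\circ\gamma$ is integrable on $[0,\ell]$. If $\gamma([0,\ell])$ meets $H_l$ and $r_l\le\ell/2$, then $\psi\circ\gamma$ has integral at least $1$ over an interval of length $r_l$. By the absolute continuity of the integral, there is therefore $j$ such that $\gamma([0,\ell])$ misses $H_l$ for all $l\ge j$.

Put $z=\pi_j(\gamma(\ell))$. By~\eqref{eq:inD}, $\gamma(a)\in D(z)$ for all $a<\ell$ close to $\ell$. Hence $\gamma(\ell)\in\partial D(z)$ and $c=f_{D(z)}(\gamma(\ell))=0$, a contradiction. Thus $c=0$, and Lemma~\ref{lem:glue} shows that $u\in N^{1,p}_0(\Om)$.

To prove~\eqref{eq:cap2}, let $v$ be admissible for its left-hand side. Let $\zeta$ be a compactly supported Lipschitz function with $\zeta=1$ on $K$, and put $u=\zeta(1-v)$. By what we have just shown, $u\chi_\Om\in N^{1,p}(X)$. The function $v+u-u\chi_\Om\in N^{1,p}(X)$ equals $1$ on $K$ and $v$ on $\Om$. So it is admissible for $\capa_p(K,\Sigma)$, and its energy is at most that of $v$. The reverse inequality is trivial.
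\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
Choose $t$ and $s$ with $\max\{t_0,q\}<t<\tau<s<p$. Put $r_0=10^{-4}r$ and $\Lambda=2\cdot10^4$. Then $z_0\in F_0$, and $\Theta_t(K,B(z_0,\Lambda r_0))\ge c_0$ by~\eqref{eq:monotone}. Carry out Construction~\ref{constr} with the single root $\pi_0(z_0)$ and with $m=m_0(\Lambda)$. Propositions~\ref{prop:ext} and~\ref{prop:frostman} give the domain $D\ni z_0$ and a probability measure, which we multiply by $h_\tau(B(z_0,r))$ to obtain $\nu$. The growth bound extends from radii $\rho\le r_0$ to radii $\rho\le6r$ by doubling. By Lemma~\ref{lem:hardy}, $T_Du$ is defined $\nu$-almost everywhere.

Let $G=AM_q(g_u\chi_D)$, $\rho_i=6\cdot2^{-i}r$, and $\alpha_i(x)=\rho_i\fint_{B(x,\rho_i)}G\,d\mu$ for $i\ge0$. Consider the measure $\sum_i\rho_i^\tau\,\nu\otimes\delta_{\rho_i}$ on $X\times(0,\infty)$. By the growth bound, it gives mass at most $C\mu(B)$ to $B\times(0,\rad(B)]$ for every ball $B$. The $5B$-covering lemma shows that the averaging operator $G\mapsto\fint_{B(x,\rho)}G\,d\mu$ is then of weak type $(1,1)$ from $\mu$ to this measure. Interpolation with $L^\infty$ gives Carleson's inequality
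\begin{equation}\label{eq:carleson}
\sum_{i\ge0}\rho_i^{\tau-p}\,\|\alpha_i\|_{L^p(\nu)}^p\le C\int_XG^p\,d\mu\le C\int_Dg_u^p\,d\mu.
\end{equation}

Put $S_n=\sum_{i\ge n}\alpha_i$. Suppose that the traces exist at $x$ and $y$, and that $\rho_{n+1}\le d(x,y)<\rho_n$. Then $B(x,\rho_n)\subset B(x,2d(x,y))$, and telescoping gives
\[
|T_Du(x)-T_Du(y)|\le C\,(S_n(x)+S_n(y)).
\]
The kernel $\chi_{\{d(x,y)<\rho_n\}}/\nu(B(x,\rho_n))$ has $\nu$-integral at most $1$ in $y$. It has $\nu$-integral at most $C$ in $x$, as one sees by covering $B(y,\rho_n)$ with boundedly many balls of radius $\rho_n/2$. So the double integral in the theorem is at most
\[
C\sum_{n\ge0}\rho_n^{\tau-p}\,\|S_n\|_{L^p(\nu)}^p\le C\sum_{i\ge0}\rho_i^{\tau-p}\,\|\alpha_i\|_{L^p(\nu)}^p.
\]
Here we used Minkowski's inequality and the discrete Hardy inequality, which applies since $\tau<p$. The first estimate now follows from~\eqref{eq:carleson}. The second follows from~\eqref{eq:carleson} and the bound $|T_Du(x)|\le\fint_{B(x,6r)\cap D}|u|\,d\mu+CS_0(x)$.
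\end{proof}

\section{Concluding remarks}\label{Sec:6}

Theorems~\ref{thm:main} and~\ref{thm:main2} show that the part of the boundary touched by extension sets accounts for capacity and for Sobolev boundary values in every open set. Neither theorem holds with John domains in place of extension sets.

\begin{example}\label{ex:dust}
Let $X=\R^2$ and $1<p\le2$. For $n\ge1$, let $Z_n$ be a finite $4^{-n}$-dense subset of the circle $\{|x|=1+2^{-n}\}$. Let $K$ be the union of the closed unit disk and the sets $Z_n$, and let $\Om=\R^2\setminus K$. A curve in $\Om$ that ends on the unit circle crosses the $n$th circle for all large $n$. There its distance to $K$ is at most $4^{-n}$, while its remaining length is at least $2^{-n}$. So the boundary points reached by John curves form the polar set $\bigcup_nZ_n$, whereas $K$ has positive capacity.
\end{example}

Theorem~\ref{thm:main2} does not say that quasievery boundary point is $p$-visible, and this is false in general.

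\begin{example}\label{ex:spiral}
Let $\Om$ be the unit disk with the spiral $\{(1-1/a)e^{ia}:a\ge1\}$ removed. The inner distance $u$ in $\Om$ from a fixed point tends to $\infty$ at the unit circle. If $D\subset\Om$ is an extension domain, then by (E1), (E2) and telescoping, the truncations of $u$ are uniformly Lipschitz on $D$ at small scales. Hence $u$ is bounded on $D$, and $\overline D$ misses the unit circle, which is not polar. Nevertheless, by Theorem~\ref{thm:main2}, the traces on the spiral decide whether a function belongs to $N^{1,p}_0(\Om)$. A similar domain appears in~\cite[Section~6]{EGKS1}.
\end{example}

We leave two questions open. The first concerns the growth of the constant $A$ in Theorem~\ref{thm:main} as $\eps\to0$, which we have not tried to optimize. Can it be taken polynomial in $1/\eps$? The second concerns $p=1$. The room between $q$ and $p$ is essential in Lemma~\ref{lem:light} and Proposition~\ref{prop:frostman}, and the corresponding content estimate for John curves fails in codimension one~\cite{Az}. Does Theorem~\ref{thm:main} nevertheless hold for $p=1$?

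\end{document}
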